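\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\scal}{scal}

\newtheorem{teor}{Theorem}[section]
\newtheorem{coro}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}

\title[Rank stable instantons for arbitrary metrics]{Rank stable instantons over definite four manifolds with arbitrary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

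\begin{document}

\setlength{\parindent}{0em}
\setlength{\parskip}{1.5ex}

\begin{abstract}
We consider the rank stable moduli space of based instantons of any charge over a simply connected definite four manifold. We find an explicit direct summand of its integral cohomology which is present for every metric. It is the whole cohomology for an open set of metrics on connected sums of projective planes, but for other metrics the moduli space has arbitrarily many components. We also show that when $b_2\geq2$ the product formula conjectured by Bryan and Sanders fails for every metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, simply connected, smooth four manifold with definite intersection form of rank $q$ and a base point $x_0$. We orient $X$ so that the form is negative, and an instanton will be an anti-self-dual unitary connection. Given a metric $g$, let $\Mm_k^r(X,g)$ be the moduli space of instantons of rank $r$ with $c_1=0$ and $c_2=k$, framed at $x_0$. Adding trivial summands gives the direct limit $\Mm_k^\infty(X,g)$. This is homotopy equivalent to $BU(k)$ for the round sphere (\cite{Kir94}, \cite{San95}) and to $BU(k)^2$ for the Fubini--Study metric (\cite{BrSa97}). Conjecture 1.1 of \cite{BrSa97} predicts $BU(k)^{q+1}$ for appropriate metrics on $\#_q\overline{\CP}{}^2$.

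The later results concern a special class of metrics. Let $X_q$ be the blow up of $\CP^2$ at $q$ distinct points outside a line $L_\infty$. Collapsing $L_\infty$ to $x_0$ gives a smooth map $\kappa:X_q\to X=\#_q\overline{\CP}{}^2$. We call $g$ \emph{Hermitian} if $\kappa^*g$ is Hermitian on $X_q\setminus L_\infty$. For such $g$, pull back identifies $\Mm_k^r(X,g)$ with the moduli space $\Mm_k^r(X_q)$ of holomorphic bundles framed on $L_\infty$ (\cite{Buc93}, \cite{Mat00}). Santos \cite{San03a} proved that
\begin{equation}\label{eqsantos}
\Mm_1^\infty(X_q)\simeq BU(1)\times\bigvee_{i=1}^qBU(1)
\end{equation}
and computed the groups $H^*(\Mm_2^\infty(X_q))$. In \cite{San03b} he used Dirac index bundles to find the ring structure for $k=2$. In \cite{San20} he mapped a bar construction to $\Mm_k^\infty(X_q)$, and showed that the map is an equivalence for $k\leq2$ and is injective in homology for all $k$.

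Here we ask how much of this survives for arbitrary $X$, $g$ and $k$.

\subsection{Results}

By \cite{Don83} there are line bundles $L_1,\dots,L_q$ whose Chern classes $e_i$ form a basis of $H^2(X)$ with $e_i\cdot e_j=-\delta_{ij}$. For $I\subset\{1,\dots,q\}$ let $D_I$ be the spin$^c$ Dirac operator with determinant class $\sum_{i\notin I}e_i-\sum_{i\in I}e_i$. Let $V_I$ be minus the index of the family obtained by coupling $D_I$ to the instantons. Put $V=V_\emptyset$ and $T_i=V-V_{\{i\}}$.

For a partition $\lambda$ let $s_\lambda(T)=\det(c_{\lambda_a-a+b}(T))$, and let $d(\lambda)$ be the side of the largest square contained in $\lambda$. Let $\Ss_{k,q}$ be the family of all products
\[
c_1(V)^{n_1}\cdots c_j(V)^{n_j}\,s_{\lambda^1}(T_1)\cdots s_{\lambda^q}(T_q),
\qquad j=k-\sum_id(\lambda^i)\geq0 .
\]
With $[m]=(1-t^2)(1-t^4)\cdots(1-t^{2m})$, their degrees are counted by
\[
P_{k,q}(t)=\sum_{j+m_1+\dots+m_q=k}\ \frac1{[j]}\prod_{i=1}^q\frac{t^{2m_i^2}}{[m_i]^2}.
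\]
Regarding the Chern classes as indeterminates, we also define the ring
\[
R_{k,q}=\frac{\Zz[\,c_n(V),c_n(T_1),\dots,c_n(T_q):n\geq1\,]}
{\bigl(\,c_n(V-\sum_{i\in I}T_i):n>k,\ I\subset\{1,\dots,q\}\,\bigr)}.
\]

\begin{teor}\label{theoA}
For every $X$, every metric $g$ and every $k\geq1$:
\begin{enumerate}
\item $\Ss_{k,q}$ is a basis of a free direct summand of $H^*(\Mm_k^\infty(X,g);\Zz)$.
\item If $g$ has positive scalar curvature, this summand is a subring isomorphic to $R_{k,q}$. It is the image of the cohomology of the space of all based connections.
\item If $q\geq1$, the largest number of algebraically independent homogeneous classes in $H^*(\Mm_k^\infty(X,g);\Ff_2)$ is $2k$.
\end{enumerate}
\end{teor}

Equation (\ref{eqsantos}) rules out Hermitian metrics in the conjecture of Bryan and Sanders. Part (3) rules out all metrics, in each charge:

\begin{coro}
If $q\geq2$ and $k\geq1$, there is no metric for which $\Mm_k^\infty(X,g)\simeq BU(k)^{q+1}$.
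\end{coro}

Call $g$ \emph{$k$-regular} if $d_A^+:\Omega^1(\End E)\to\Omega^+(\End E)$ is onto for every instanton $(E,A)$ with $c_1=0$ and $c_2\leq k$, of any rank.

\begin{teor}\label{theoB}
The $k$-regular metrics form an open set in the $C^\infty$ topology. It contains the Hermitian metrics and those with $\frac13\scal-2W^+>0$. For each $r\leq\infty$ the homeomorphism type of $\Mm_k^r(X,g)$ is constant on its components. If the component of $g$ contains a Hermitian metric, then
\[
H^*(\Mm_k^\infty(X,g);\Zz)\cong R_{k,q}
\]
as rings, with basis $\Ss_{k,q}$ and Poincar\'e series $P_{k,q}(t)$.
\end{teor}

So both theorems of \cite{San03a} hold on an open set of metrics. For $k=2$, the terms of $P_{2,q}$ with zero, one and two non-zero $m_i$ give the summands called $\Zz[a_1,a_2]$, $K_A$ and $K_C$ there. The last statement applies, for all $k$, to any metric joined to one of LeBrun's metrics \cite{LeB91} through metrics with $\frac13\scal-2W^+>0$.

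One would like to remove the hypothesis on the metric altogether. This is impossible, even for charge one on $S^4$ with positive scalar curvature:

\begin{teor}\label{theoC}
For every $X$ and all $k,N\geq1$ there is a non-empty open set of metrics for which $\Mm_k^\infty(X,g)$ has at least $N$ components. If $X$ admits positive scalar curvature, these metrics can be chosen with positive scalar curvature.
\end{teor}

We do not know whether the cohomology is $R_{k,q}$ for every metric with $\frac13\scal-2W^+>0$.

Lower bounds come from reducible instantons, which exist for all metrics, and the matching upper bound comes from holomorphic bundles. Sections 2 and 3 prove theorem \ref{theoA}. In section 4 we deform the metric and in section 5 we complete the proof of theorem \ref{theoB}. Sections 6 and 7 prove theorem \ref{theoC} by surgery along a suitable loop in $X\#(S^1\times S^3)$. For Uhlenbeck compactness, Kuranishi models and regularity of instantons we refer to \cite{DoKr90}, chapters 2 and 4.

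\section{Index bundles and reducible instantons}

In this section we prove parts (1) and (2) of theorem \ref{theoA}.

The determinant class $c$ of $D_I$ satisfies $c^2=\sigma(X)$, so $D_I$ coupled to $E$ has index $\ch_2(E)+\frac12c\cdot c_1(E)$. Since $b^+=0$, each $L_i$ carries an instanton, and by \cite{Tau82} there is an $SU(2)$ instanton $E_\circ$ of charge one. The index is $-1$ for $E_\circ$, for $L_i$ with $i\notin I$, and for $L_i^{-1}$ with $i\in I$. It is $0$ for the other $L_i^{\pm1}$ and for the trivial bundle.

Let $\mathcal B$ be the rank stable space of all based connections, which is weakly equivalent to a component of $\mathrm{Map}_*(X,BU)$. The class $-V_I$ is defined on $\mathcal B$, as the push forward of the universal class on $\mathcal B\times X$. We have $D_I=D_\emptyset\otimes\bigotimes_{i\in I}L_i^{-1}$, and $(L_i^{-1}-1)(L_j^{-1}-1)=0$ in $K(X)$ for $i\neq j$. Hence
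\[
V_I=V-\sum_{i\in I}T_i .
\]
The odd homotopy groups of $\mathcal B$ vanish, and the even ones are $\tilde K(X)$, with basis $E_\circ-2$, $L_i-1$. The indices above show that $(V,T_1,\dots,T_q):\mathcal B\to BU^{q+1}$ is a weak equivalence. So $H^*(\mathcal B)=\Zz[c_n(V),c_n(T_i)]$.

Let $m=(m_1,\dots,m_q)$, with $j=k-\sum m_i\geq0$. The group $G_m=U(j)\times\prod U(m_i)^2$ acts by automorphisms on the charge $k$ instanton
\[
E_\circ^{\oplus j}\oplus\bigoplus_i(L_i\oplus L_i^{-1})^{\oplus m_i}.
\]
The isometric embeddings of its fiber at $x_0$ into $\Cc^\infty$, modulo $G_m$, form a space $B_m=BG_m$ with a map to $\Mm_k^\infty(X,g)$. If $U,P_i,Q_i$ are the universal bundles, then over $B_m$
\begin{equation}\label{eqrestrict}
V_I=U+\sum_{i\notin I}P_i+\sum_{i\in I}Q_i,\qquad T_i=P_i-Q_i .
\end{equation}
In particular $H^*(\mathcal B)\to H^*(B_m)$ factors through $R_{k,q}$.

We use the factorization formula for supersymmetric Schur functions (\cite{BeRe87}; \cite{Mac95}, I.3, example 23). Let $P,Q$ be the universal bundles on $BU(l)^2$, let $\Lambda_l=H^*(BU(l)^2)$ and let $\rho_l=c_{l^2}(P\otimes Q^*)$. Then $s_\lambda(P-Q)=0$ if $d(\lambda)>l$. If $d(\lambda)=l$, it is $\pm\rho_l$ times Schur polynomials in the roots of $P$ and of $Q$, indexed by the two pieces of $\lambda$ outside the square. So the classes with $d(\lambda)=l$ form a basis of $\rho_l\Lambda_l$.

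Call $(d(\lambda^1),\dots,d(\lambda^q))$ the \emph{type} of an element of $\Ss_{k,q}$.

\begin{lema}\label{lemtriang}
An element of type $m'$ vanishes on $B_m$ unless $m'_i\leq m_i$ for all $i$. The elements of type $m$ are linearly independent on $B_m$ over every field. Hence $\Ss_{k,q}$ is linearly independent on $\coprod_mB_m$ over every field.
\end{lema}
\begin{proof}
The first statement follows from the formula. By (\ref{eqrestrict}), $H^*(B_m)$ is the polynomial ring on $c_1(V),\dots,c_j(V)$ over $\bigotimes\Lambda_{m_i}$. So the elements of type $m$ restrict to $\prod\rho_{m_i}$ times a basis, and $\prod\rho_{m_i}$ is non-zero over every field. Finally, given a linear relation, restrict it to $B_m$ for a minimal type $m$ occurring in it.
\end{proof}

Thus $\Ss_{k,q}$ restricts to a basis of a direct summand of $H^*(\coprod B_m;\Zz)$. Restriction followed by a projection onto this summand proves part (1) of theorem \ref{theoA}. In the same way, $\Ss_{k,q}$ is a basis of a direct summand of $R_{k,q}$.

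\begin{prop}\label{propring}
$\Ss_{k,q}$ is a basis of $R_{k,q}$.
\end{prop}
\begin{proof}
It suffices to find additive generators of $R=R_{k,q}$ whose degrees are counted by $P_{k,q}$. For $q=0$ this is clear. For $q=1$ we have $R\cong\Lambda_k$, with series $1/[k]^2$. Sorting the partitions with at most $k$ parts by $d(\lambda)$ gives
\[
\frac1{[k]}=\sum_{l=0}^k\frac{t^{2l^2}}{[l]}\,\frac{[k]}{[l][k-l]},
\]
so $1/[k]^2=P_{k,1}$.

In general let $J_l\subset\Zz[c_n(T_q)]$ be the span of the $s_\lambda(T_q)$ with $d(\lambda)\geq l$. It is the common kernel of the maps to $\Lambda_0,\dots,\Lambda_{l-1}$, hence an ideal, and $J_l/J_{l+1}=\rho_l\Lambda_l$. Let $\Lambda'=\Zz[c_n(V),c_n(T_i):i<q]$. Multiplication is a $\Lambda'$-linear surjection
\[
\Lambda'\otimes\rho_l\Lambda_l\longrightarrow J_lR/J_{l+1}R .
\]
We claim that it kills $c_n(V_I-P)\rho_l\Lambda_l$ for $n>k-l$ and $I\subset\{1,\dots,q-1\}$.

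Suppose first that $q=1$. A lift of such an element to $\Lambda'\otimes J_l$ vanishes on $B_m$ for $m<l$. If $l\leq k$ it also vanishes on $B_l$, where $V-P$ is a bundle of rank $k-l$. By lemma \ref{lemtriang} its expansion in the basis $\Ss_{k,1}$ involves only types greater than $l$, so it lies in $J_{l+1}R$. The claim for general $q$ follows by applying the homomorphism $R_{k,1}\to R_{k,q}$ given by $V\mapsto V_I$, $T_1\mapsto T_q$.

Taking the $c_n(V-P)$ as new variables, we see that $J_lR/J_{l+1}R$ is a quotient of $R_{k-l,q-1}\otimes\rho_l\Lambda_l$, and is zero for $l>k$. We conclude by induction on $q$, since
\begin{equation}\label{eqrec}
P_{k,q}=\sum_{l=0}^k\frac{t^{2l^2}}{[l]^2}\,P_{k-l,q-1}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of theorem \ref{theoA}(2)]
Give the determinant line of $D_I$ its anti-self-dual connection. Coupled to an instanton, $D_I^*D_I=\nabla^*\nabla+\frac14\scal$, so $D_I$ is injective. Hence $V_I$ is a vector bundle of rank $k$ on $\Mm_k^\infty$, and $H^*(\mathcal B)\to H^*(\Mm_k^\infty)$ factors through $R_{k,q}$. Now apply proposition \ref{propring} and part (1).
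\end{proof}

\section{A bound for the rank}

To prove theorem \ref{theoA}(3) we must show that no new irreducible instantons appear once the rank is large.

For an instanton $(E,A)$ let $H^i(E)$, of dimension $h^i(E)$, be the cohomology of $\Omega^0(E)\to\Omega^1(E)\to\Omega^+(E)$. We identify $H^2(E)$ with the space of $d_A$-closed self-dual forms. On a closed four manifold with $b^+=0$ we have (see \cite{AHS78})
\begin{gather}
h^0(E)-h^1(E)+h^2(E)=(1-b_1)\operatorname{rk}E+2\ch_2(E),\label{eqindex}\\
2d_A^+d_A^*=\nabla_A^*\nabla_A+\tfrac13\scal-2W^+\quad\text{on }\Omega^+(E).\label{eqweitz}
\end{gather}
Matrices carry the Hilbert--Schmidt norm, $\|\cdot\|$ is the $L^2$ norm and $F$ is the curvature, so that $\|F\|^2=-8\pi^2\ch_2(E)$. In this section constants $C$ are independent of $E$ and of its rank, and are locally uniform in $g$.

\begin{teor}\label{theorank}
Every instanton on $X$ satisfies $h^2(E)\leq C\|F\|^2$. An instanton with $c_1=0$ and $c_2=k$ is the sum of a trivial instanton and one of rank at most $Ck$.
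\end{teor}

Fix a finite cover of $X$ by small convex balls $U_\alpha$ of an auxiliary metric.

\begin{lema}
There are unitary trivializations $u_\alpha:U_\alpha\times\Cc^r\to E|_{U_\alpha}$ with $\|\nabla_Au_\alpha\|\leq C\|F\|$ on $U_\alpha$ and $\|u_\alpha-u_\beta\|\leq C\|F\|$ on $U_\alpha\cap U_\beta$.
\end{lema}
\begin{proof}
In normal coordinates on $U_\alpha$, the radial gauge $u_z$ centered at $z$ satisfies
\[
|\nabla_Au_z(y)|\leq C\int_0^1|F|\bigl(\tau y+(1-\tau)z\bigr)\,d\tau .
\]
Square and integrate in $y$ and $z$. Since $\max(\tau,1-\tau)\geq\frac12$, the result is at most $C\|F\|^2$. So some $u_\alpha=u_z$ satisfies the first estimate.

The Poincar\'e inequality for $u_\alpha^{-1}u_\beta$ gives constant unitary matrices $c_{\alpha\beta}=c_{\beta\alpha}^{-1}$ with $\|u_\beta-u_\alpha c_{\alpha\beta}\|\leq C\|F\|$. Hence $|c_{\alpha\beta}c_{\beta\gamma}c_{\gamma\alpha}-1|\leq C\|F\|$ for each triangle in the nerve of the cover. Multiplying the $u_\alpha$ by constants, we make $c_{\alpha\beta}=1$ on a maximal tree. The nerve is simply connected, so every $c_{\alpha\beta}$ is a product of a fixed number of conjugates of triangle products. As the norm is bi-invariant, $|c_{\alpha\beta}-1|\leq C\|F\|$.
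\end{proof}

\begin{proof}[Proof of theorem \ref{theorank}]
Let $u=\sum\chi_\alpha u_\alpha$ for a partition of unity $\chi_\alpha$. Then $\|\nabla_Au\|\leq C\|F\|$, and $\|u-u_\alpha\|\leq C\|F\|$ on $U_\alpha$.

For $\phi\in H^2(E)$, (\ref{eqweitz}) and Kato's inequality give $\Delta|\phi|\leq C|\phi|$, so $\sup|\phi|\leq C\|\phi\|$. Thus evaluation at a point $x$ has operator norm at most $C$. For an orthonormal basis $\phi_j$ of $H^2(E)$ and any linear map $S$ defined on $E_x$, it follows that $\sum_j|S\phi_j(x)|^2\leq C|S|^2$.

The forms $u^*\phi_j$ are self-dual with values in $\Cc^r$. Since $b^+=0$,
\[
\sum_j\|u^*\phi_j\|^2\leq C\sum_j\|d(u^*\phi_j)\|^2=C\sum_j\|(\nabla_Au)^*\wedge\phi_j\|^2\leq C\|F\|^2 .
\]
On $U_\alpha$ we have $|\phi_j|\leq|u^*\phi_j|+|(u-u_\alpha)^*\phi_j|$. Hence $h^2(E)=\sum\|\phi_j\|^2\leq C\|F\|^2$. The second statement follows because, by (\ref{eqindex}), $r-h^0(E)\leq2k+h^2(E)$.
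\end{proof}

The remaining argument is Quillen's \cite{Qui71}.

\begin{proof}[Proof of theorem \ref{theoA}(3)]
The classes $c_n(V)$, $c_n(V_{\{1\}})$, $1\leq n\leq k$, are algebraically independent on $B_{(k,0,\dots,0)}$. It remains to show that any homogeneous classes $y_0,\dots,y_{2k}$ are dependent.

Let $M^r=\Mm_k^r/U(r)$ and let $r_0$ be the bound for the rank in theorem \ref{theorank}. That theorem, applied to $\End E$, and (\ref{eqindex}) show that $h^1(\End E)$ is bounded on $M^{r_0}$, say by $n$. By the Kuranishi model, $M^{r_0}$ has covering dimension at most $n$. For $r\geq r_0$ the map $M^{r_0}\to M^r$ is a continuous bijection of metrizable spaces. So $M^r$ is a countable union of compact sets of dimension at most $n$, and $\dim M^r\leq n$.

The framings of a given instanton form a copy of $B\Gamma$ in $\Mm_k^\infty$, where $\Gamma=\prod U(n_a)$ and the $n_a$ are the multiplicities of the non-trivial irreducible summands. No such summand is flat, so each contributes a positive integer to $-2\ch_2=2k$. Hence $\Gamma$ has rank at most $2k$, and the $y_i$ satisfy a homogeneous relation on $B\Gamma$. There are finitely many such groups, each with finitely many mod $2$ classes in a given degree. Multiplying finitely many relations, we get a polynomial $p\neq0$ such that $y=p(y_0,\dots,y_{2k})$ vanishes on every $U(r)$-orbit in every $\Mm_k^r$.

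The space $\Mm_k^r$ is locally a real analytic set, hence locally contractible. So $y$ vanishes on an invariant neighborhood of each orbit. The resulting cover of $M^r$ has a refinement consisting of $n+1$ families of disjoint open sets. Therefore $y^{n+1}=0$ on each $\Mm_k^r$ and, since the coefficients are a field, on $\Mm_k^\infty$.
\end{proof}

\section{Regular metrics}

This section proves the statements of theorem \ref{theoB} which do not involve cohomology. By (\ref{eqweitz}), metrics with $\frac13\scal-2W^+>0$ are $k$-regular.

\begin{lema}\label{lemgap}
On a closed four manifold let $g_n\to g$, and let $A_n$ be $g_n$-instantons converging, up to gauge and away from finitely many points, to an instanton $A$. If $\Vv$ is an associated bundle with $H^2(\Vv)=0$ for $A$, then $\|\phi\|\leq C\|d_{A_n}\phi\|$ for all $\phi\in\Omega^+(\Vv)$ and all large $n$.
\end{lema}
\begin{proof}
Suppose $\|\phi_n\|=1$ and $\|d_{A_n}\phi_n\|\to0$. By (\ref{eqweitz}), $\|\nabla_{A_n}\phi_n\|$ is bounded. So $\phi_n$ is bounded in $L^4$, and its $L^2$ norm cannot concentrate at points. A subsequence converges to a form of norm one which is $d_A$-closed away from finitely many points. A cutoff shows that it is closed everywhere, a contradiction.
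\end{proof}

By theorem \ref{theorank}, near a given metric $k$-regularity need only be tested in a single rank $r_0+1$. So the lemma and Uhlenbeck compactness show that it is an open condition.

\begin{prop}\label{propflow}
A smooth path $g_t$, $0\leq t\leq1$, of $k$-regular metrics induces diffeomorphisms $\Mm_k^r(X,g_0)\to\Mm_k^r(X,g_1)$ which commute with adding trivial summands.
\end{prop}
\begin{proof}
The union of the $\Mm_k^r(X,g_t)$ is a manifold with a submersion to $[0,1]$. Let $\Pi_t$ be the projection to self-dual forms. We lift $\partial/\partial t$ by
\[
\dot A=d_A^*u,\qquad d_A^+d_A^*u=-\dot\Pi_tF_A .
\]
This vector field is compatible with direct sums, so we only have to show that its flow exists on $[0,1]$. By Uhlenbeck compactness it is enough to bound $K=2+\sup|F_A|$ along a flow line. We use a logarithmic estimate, as in \cite{BKM84}.

Lemma \ref{lemgap} and Uhlenbeck compactness give $\|u\|\leq C$. By (\ref{eqweitz}), $(\Delta+1)|u|\leq C(|u|+|F_A|)$, so
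\[
|u(x)|\leq C\int\frac{|u(y)|+|F_A(y)|}{\operatorname{dist}(x,y)^2}\,dy .
\]
Split the integral of $|F_A|$ at radius $K^{-1/2}$, using the supremum inside and Cauchy--Schwarz outside. It is at most $C+C(\log K)^{1/2}$. Split at a small fixed radius, the term with $|u|$ is at most $\frac12\sup|u|+C$. Hence $\sup|u|\leq C\log K$.

For small $c$, on a ball of radius $cK^{-1/2}$ rescaled to unit size, $A$ is bounded with all its derivatives in a Coulomb gauge. Schauder estimates give
\[
|\dot F_A|\leq C|\nabla_A^2u|\leq CK(1+\sup|u|)\leq CK\log K .
\]
So $\log\log K$ is Lipschitz in $t$, and $K$ stays bounded.
\end{proof}

Let $\Ee\in\Mm_k^r(X_q)$. It is trivial on the lines near $L_\infty$. Restriction to these lines and Serre duality show that $\End\Ee(-L_\infty)$ has no $H^0$ or $H^2$. By Riemann--Roch,
\begin{equation}\label{eqdim}
\dim_\Cc H^1(X_q,\End\Ee(-L_\infty))=2rk .
\end{equation}

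\begin{prop}
A Hermitian metric is $k$-regular for every $k$.
\end{prop}
\begin{proof}
Let $(E,A)$ have rank $r$ and charge $k$, and let $\Ee=\kappa^*E$. Consider the space of skew-Hermitian forms $a$ with $d_A^+a=0$, modulo the forms $d_A\eta$ with $\eta(x_0)=0$. By (\ref{eqindex}) its real dimension is $4rk+h^2(\End E)$. The form $(\kappa^*a)^{0,1}$ is $\bar\partial$-closed and restricts to zero on $L_\infty$, so it defines a class in the group (\ref{eqdim}). It suffices to show that this map is injective.

Suppose $(\kappa^*a)^{0,1}=\bar\partial_A(\eta+h)$, with $\eta$ skew-Hermitian, $h$ Hermitian, and both zero on $L_\infty$. Away from $L_\infty$ we have $a=d_A\eta+\bar\partial_Ah-\partial_Ah$. Let $\Lambda$ be contraction with the Hermitian form. From $\Lambda F_A=\Lambda d_Aa=0$ we get $\Lambda\partial_A\bar\partial_Ah=\Lambda\bar\partial_A\partial_Ah=0$. So $i\Lambda\partial\bar\partial|h|^2\geq0$, and $h=0$ by the maximum principle. Now $\eta$ is continuous on $X$, vanishes at $x_0$, and satisfies $d_A\eta=a$ elsewhere. So $\eta$ is smooth and the class of $a$ is zero.
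\end{proof}

\section{The homology of $\Mm_k^\infty(X_q)$}

We now obtain the upper bound needed for theorem \ref{theoB}.

\begin{teor}\label{theobetti}
$H_*(\Mm_k^\infty(X_q);\Zz)$ is free, with Poincar\'e series $P_{k,q}$.
\end{teor}

We stratify by the splitting type on an exceptional curve. Such stratifications were used in \cite{BHMM93} and \cite{Gas08}, and Grassmann bundles like those below appear in \cite{NaYo11}.

Let $\pi:X_q\to X_{q-1}$ be the blow up at $x$, with exceptional curve $\ell$. The space $\Mm_k^r(X_q)$ is a smooth quasi-projective fine moduli space (see \cite{BrMa11}) with tangent space (\ref{eqdim}). In particular it is empty for $k<0$. Restriction to lines near $L_\infty$ also gives $H^2(\End\Ee(-L_\infty-\ell))=0$, so the tangent space surjects onto $H^1(\End\Ee|_\ell)$. Hence the locus where $\Ee|_\ell\cong\bigoplus\Oo(a_i)$ is a submanifold with normal space $H^1(\End\Ee|_\ell)$, of dimension
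\[
\sum_{i,j}\max(a_i-a_j-1,0).
\]
Since $\sum a_i=0$, this is at least $r$ if some $|a_i|\geq2$. The union of these loci is closed, and removing it does not change the homology in the limit $r\to\infty$. There remain the loci $Z_m^r$, of complex codimension $m^2$, where
\[
\Ee|_\ell\cong\Oo(1)^m\oplus\Oo^{r-2m}\oplus\Oo(-1)^m .
\]

\begin{lema}\label{lemstrata}
$Z_m^r$ is a fiber bundle over $\Mm_{k-m}^r(X_{q-1})$, with fiber homotopy equivalent to $U(r)/(U(m)^2\times U(r-2m))$. These bundles are compatible with adding trivial summands.
\end{lema}
\begin{proof}
Let $\Ee'$ be the kernel of the canonical surjection $\Ee\to\Oo_\ell(-1)^m$. Since $\Oo(-\ell)|_\ell=\Oo(1)$, there is an exact sequence
\[
0\to\Oo^m\to\Ee'|_\ell\to\Oo(1)^m\oplus\Oo^{r-2m}\to0,
\]
and it splits. Let $\Ee''(-\ell)$ be the kernel of the canonical surjection $\Ee'\to\Oo_\ell^{r-m}$. The analogous sequence shows that $\Ee''|_\ell$ is trivial, so $\Ee''=\pi^*\mathcal F$. As $\Ee''/\Ee'\cong\Oo_\ell^m$, we have $\mathcal F\in\Mm_{k-m}^r(X_{q-1})$.

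Conversely, any $m$-dimensional quotient of the fiber of $\mathcal F$ at $x$ gives a bundle $\Ee'=\ker(\pi^*\mathcal F\to\Oo_\ell^m)$ with $\Ee'|_\ell\cong\Oo(1)^m\oplus\Oo^{r-m}$. Any direct summand $\Oo^m\subset\Ee'|_\ell$ then gives $\Ee\in Z_m^r$, by $\Ee(-\ell)=\ker(\Ee'\to\Ee'|_\ell/\Oo^m)$. Such a summand is an $m$-plane in $H^0(\Ee'|_\ell)$ meeting $H^0(\Oo(1)^m)$ only in $0$. These planes form an affine bundle over the Grassmannian of $m$-planes in $\Cc^{r-m}$. The two constructions are mutually inverse, work in families, and commute with adding $\Oo$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theobetti}]
For $q=0$ the space is $BU(k)$. We use induction on $q$. The limit of the fibers in lemma \ref{lemstrata} is $BU(m)^2$, and the local systems are trivial because the fibers come from flag bundles. The direct limit of the homology Serre spectral sequences is concentrated in even degrees. So $H_*(Z_m^\infty)$ is free, with series $P_{k-m,q-1}/[m]^2$.

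Filter by the open sets $Z_0^r\cup\dots\cup Z_m^r$. On $Z_m^r$ we have $H^1(\Ee|_\ell)=H^1(\Ee^*|_\ell)=0$, so adding $\Oo$ does not change the normal space. The Thom isomorphisms therefore pass to the limit, where the relative groups of the filtration are $H_{*-2m^2}(Z_m^\infty)$. They are free and lie in even degrees, and (\ref{eqrec}) gives the result.
\end{proof}

\begin{proof}[Proof of theorem \ref{theoB}]
Only the last statement is left. By proposition \ref{propflow}, $\Mm_k^\infty(X,g)$ is homeomorphic to $\Mm_k^\infty(X_q)$, so its cohomology is free with series $P_{k,q}$. The summand of theorem \ref{theoA} has the same series, so it is everything. By lemma \ref{lemtriang}, restriction to $\coprod B_m$ is then injective. So the relations of $R_{k,q}$ hold by (\ref{eqrestrict}), and proposition \ref{propring} gives the isomorphism.
\end{proof}

\section{Instantons with trivial holonomy along a loop}

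In this section and the next, $r=2k$ and $X'=X\#(S^1\times S^3)$, with any metric. Call an $SU(r)$ instanton $E$ of charge $k$ \emph{good} if it is irreducible and $H^2(\su E)=H^2(E)=0$. By (\ref{eqindex}) the good instantons form a manifold, of dimension $\nu=8k^2$ over $X'$ and of dimension $4k^2+1$ over $X$. Over $X'$ they have $h^1(E)=r$, and over $X$ they have $h^1(E)=0$.

We write $\oint_\gamma$ for the integral of a bundle valued $1$-form, transported along a loop $\gamma$ to its base point. Our aim is the following result.

\begin{teor}\label{theoloop}
Let $\Sigma$ be a disjoint union of $N$ spheres of dimension $4k^2+1$. There are an embedded circle $\gamma$ generating $\pi_1(X')$, loops $\alpha_1,\dots,\alpha_\nu$ disjoint from $\gamma$, and a smooth family of good instantons on $X'$ parametrized by $\Sigma$, such that:
\begin{enumerate}
\item each of them has trivial holonomy along $\gamma$;
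\item $\oint_\gamma:H^1(\Vv)\to\Vv_{\gamma(0)}$ is onto for $\Vv=\su E$ and for $\Vv=E$;
\item $w=(\operatorname{Re}\operatorname{tr}\hol_{\alpha_j})_j$ embeds $\Sigma$ in $\Rr^\nu$.
\end{enumerate}
\end{teor}

The proof uses the abundance of holonomy functions, the idea behind the holonomy perturbations of \cite{Don87}. Let $A_x$, $x\in\Rr^\nu$, be a family giving a chart around a good instanton $(E,A_0)$. Let $\mathbb K$ be the commutant of $SU(r)$ on $\Cc^r$, so $\mathbb K=\mathbb H$ if $r=2$ and $\mathbb K=\Cc$ otherwise. Represent $H^1(E)$ by harmonic forms. For $n\geq1$ and a based loop $\gamma$, the $n$-jet at $0$ of $x\mapsto\hol_\gamma(A_x)$ and the map $\oint_\gamma$ define an element
\[
\Theta(\gamma)\in G=J^n_0(\Rr^\nu,SU(r))\ltimes\Hom_{\mathbb K}(H^1(E),\Cc^r).
\]

\begin{lema}\label{lemjets}
If $A_0$ has holonomy algebra $\su(r)$, every element of $G$ is $\Theta(\gamma)$ for some contractible loop $\gamma$.
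\end{lema}
\begin{proof}
$\Theta$ is the holonomy of a $G$-connection, so the contractible loops give a connected Lie subgroup. Its Lie algebra $\mathfrak h$ surjects onto $\su(r)$. The kernel $\mathfrak n$ of $\operatorname{Lie}G\to\su(r)$ is nilpotent, and
\[
\mathfrak n/[\mathfrak n,\mathfrak n]=\Hom_\Rr(H^1(\su E),\su(r))\oplus\Hom_{\mathbb K}(H^1(E),\Cc^r).
\]
It suffices to show that $\mathfrak h\cap\mathfrak n$ surjects onto this quotient. The image is an $\su(r)$-submodule. If it is proper, then by Schur's lemma it is killed by evaluation at some non-zero $a\in H^1(\Vv)$, where $\Vv$ is $\su E$ or $E$.

In that case the affine connection $(A_0,a)$ on $\Vv$ has holonomy algebra isomorphic to $\su(r)$. Its restricted holonomy group is then compact, so it fixes a point of the fiber. The point is unique, since $SU(r)$ fixes no non-zero vector. So the full holonomy group fixes it as well. This gives a section $\xi$ with $d_{A_0}\xi+a=0$, a contradiction.
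\end{proof}

\begin{lema}
There is a good instanton on $X'$ with holonomy algebra $\su(r)$.
\end{lema}
\begin{proof}
Since $b^+(X')=0$, the construction of \cite{Tau82} gives $SU(2)$ instantons of charge one which converge to the trivial connection away from a point and, after rescaling, to the standard instanton. A sufficiently concentrated one, $E_\circ$, has holonomy algebra $\su(2)$ and is good by lemma \ref{lemgap}. This settles $k=1$.

For $k>1$ choose independent $a_1,a_2,a_3\in H^1(\su E_\circ)\cong\Rr^8$. Choose $H_1,H_2,H_3$ generating the Jordan algebra of Hermitian $k\times k$ matrices: for instance $\operatorname{diag}(1,\dots,k)$ and two matrices whose entries above the diagonal are all $1$ and all $\sqrt{-1}$. For the usual basis of $\su(2)$,
\[
[\mathbf i\otimes H,\mathbf j\otimes H']=\mathbf k\otimes(HH'+H'H),\qquad
[\mathbf i\otimes H,\mathbf i\otimes H']=-1\otimes[H,H'] .
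\]
So the elements $\xi\otimes H_j$, $\xi\in\su(2)$, generate $\su(2k)$.

Both groups $H^2$ vanish for $E_\circ\otimes\Cc^k$. So there is a path of instantons $A_\tau$ starting there with velocity $\sum a_j\otimes H_j$, and both groups vanish for small $\tau$. By lemma \ref{lemjets} for $E_\circ$, for each $\xi$ and $j$ there is a loop along which $A_\tau$ has holonomy $1+\tau\,\xi\otimes H_j+O(\tau^2)$. These elements normalize the holonomy algebra of $A_\tau$, which is non-zero. If it were proper for a sequence $\tau\to0$, a limit in the Grassmannian would be invariant under every $\operatorname{ad}(\xi\otimes H_j)$. This contradicts the simplicity of $\su(2k)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theoloop}]
Take a chart around such an instanton. By lemma \ref{lemjets} we can choose the $\alpha_j$ so that $w$ is a local diffeomorphism at $0$.

Write $x=(x',y)\in\Rr^{r^2-2}\times\Rr^{4k^2+2}$ and $\su(r)=\Rr^{r^2-2}\times\Rr$. Let $p(y)=\prod_{i=1}^N(|y-y_i|^2-1)$, with the $y_i$ far apart, and let $n=2N$. For $0<\eta\leq1$ let $\theta_\eta\in G$ consist of the $n$-jet of
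\[
(x',y)\mapsto\exp\bigl(x',\eta^np(y/\eta)\bigr)
\]
and a fixed $\mathbb K$-isomorphism $H^1(E)\to\Cc^r$. The $\theta_\eta$ lie in a compact set.

By lemma \ref{lemjets} and Baire's theorem, the image under $\Theta$ of the contractible loops of some bounded length is dense in an open set. Finitely many translates of this open set cover our compact set. The translations are realized by loops in a fixed generating class of $\pi_1(X')$, again by lemma \ref{lemjets}. So there are loops $\gamma_\eta$ in this class, of bounded length, with $\Theta(\gamma_\eta)$ within $\eta^{n+1}$ of $\theta_\eta$.

The bound on the length bounds $x\mapsto\hol_{\gamma_\eta}(A_x)$ in $C^{n+1}$ near $0$. By Taylor's formula, as $\eta\to0$,
\[
\eta^{-n}\log\hol_{\gamma_\eta}\bigl(A_{(\eta^nx',\eta y)}\bigr)\longrightarrow(x',p(y))
\]
in $C^1$ on compact sets. So for small $\eta$ the solutions of $\hol_{\gamma_\eta}=1$ include a copy of $\Sigma$ which is cut out transversally and tends to $0$. This gives (1), (3), and (2) for $\su E$. For $\Vv=E$, the maps $\oint_{\gamma_\eta}$ are equicontinuous in $x$ and tend to an isomorphism at $x=0$, which gives (2).

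Finally, fix $\eta$ and perturb $\gamma_\eta$, as a free loop, to an embedded circle missing the $\alpha_j$. By transversality $\Sigma$ persists, with the same properties.
\end{proof}

\section{Surgery along the loop}

We now prove theorem \ref{theoC} by transplanting the family $\Sigma$ to $X$. The scheme is that of \cite{Tau82}, with a circle in place of a point.

\subsection{The metrics}

Scale $X'$ so that $\gamma$ has length $2\pi$, and take a great circle in the unit sphere $S^4$. Let $g_0$ be the metric of $X'\sqcup S^4$. At distance $\rho\leq\delta$ from either circle,
\[
g_0=dt^2+d\rho^2+\rho^2g_{S^2}+O(\rho).
\]
Replace each circle by its normal sphere bundle and glue the two boundaries. This is surgery on $\gamma$, which is isotopic to $S^1\times\{\mathrm{pt}\}$, so the result is $X$. It contains a neck $S^1\times[-\delta,\delta]\times S^2$, with middle coordinate $s=\rho$ on the side of $X'$ and $s=-\rho$ on the side of $S^4$.

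Let $f>0$ be smooth, even and convex, with $f(s)=|s|$ for $|s|\geq1$, and put $f_\eps(s)=\eps f(s/\eps)$. Let $\beta_\eps(s)=\beta(s/\eps)$ be a cutoff which is $0$ for $|s|\leq\eps$ and $1$ for $|s|\geq2\eps$. Define
\[
g_\eps=\beta_\eps g_0+(1-\beta_\eps)\bigl(dt^2+ds^2+f_\eps^2g_{S^2}\bigr).
\]
Extend $f_\eps$ outside the neck as a positive function independent of $\eps$. The conformal metrics $\hat g=f_\eps^{-2}g_\eps$ have uniformly bounded geometry. On the neck they are uniformly equivalent to $f_\eps^{-2}(dt^2+ds^2)+g_{S^2}$. Norms on $X$ will refer to $\hat g$. Recall that the $L^2$ norm of a $2$-form is conformally invariant. We fix a cutoff $\chi(s)$ which is $1$ for $|s|\leq\delta/2$ and $0$ near $s=\pm\delta$.

Let $A\in\Sigma$. Parallel transport along $\gamma$ and then along normal rays gives a trivialization in which $A=O(\rho)$. Define $A'$ on $X$ to be $\beta_\eps A$ on the side of $X'$ and trivial on the side of $S^4$. Its curvature is bounded with respect to $g_\eps$, and $F_{A'}^+$ is supported in $\{0\leq s\leq2\eps\}$, which has $g_\eps$-volume $O(\eps^3)$. The same holds for the $\hat g$-derivatives, so
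\begin{equation}\label{eqerror}
\|F^+_{A'}\|_{L^2_3}\leq C\eps^{3/2},\qquad\|F^+_{A'}\|_{C^3}\leq C\eps^2 .
\end{equation}

\subsection{The linear estimate}

\begin{prop}\label{proplinear}
Let $\Vv$ be $\su E$ or $E$. For small $\eps$, all $A\in\Sigma$ and all $\phi\in\Omega^+(X,\Vv)$,
\[
\|\phi\|\leq C\eps^{-1/2}\|d_{A'}\phi\| .
\]
\end{prop}
\begin{proof}
Otherwise there is a sequence with $\eps\to0$, $A$ convergent, $\|\phi\|=1$ and $\|d_{A'}\phi\|=o(\eps^{1/2})$. We reach a contradiction in three steps.

\emph{Step 1.} Away from $s=0$ a subsequence converges locally in $L^2$ to a covariantly closed, self-dual $L^2$ form on $X'\sqcup S^4$ minus the circles. The limit is closed across the circles, because $d\beta_\eps\to0$ in $L^2(g_0)$. Since $H^2(\Vv)=0$ on $X'$ and $b^+(S^4)=0$, it is zero. Regard $\psi=\chi\phi$ as a vector valued form on the neck. Since $|A'|_{\hat g}\leq Cs^2$, we get
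\begin{equation}\label{eqpsi}
\int\langle\psi\wedge\psi\rangle\to1,\qquad\|d\psi\|\to0 .
\end{equation}

\emph{Step 2.} Let $\mu(t,s)=\int_{S^2}\phi$. We show that
\begin{equation}\label{eqflux}
\int|\chi\mu|^2f_\eps^{-2}\,dt\,ds\to0 .
\end{equation}
Integration over $S^2$ commutes with $d$, and the Dirichlet integral in $(t,s)$ is conformally invariant. As $A'$ is trivial for $s\leq0$, it follows that
\begin{equation}\label{eqdir}
\int|d(\chi\mu)|^2dt\,ds\leq C\|d\psi\|^2\to0,\qquad\int_{s\leq0}|d\mu|^2dt\,ds=o(\eps).
\end{equation}
Let $v$ be a unit vector. By theorem \ref{theoloop}(2) there is a $1$-form $h$ on $X'$, bounded in $C^\infty$, with $d_A^+h=0$ and $\oint_\gamma h=2\pi v$. Subtracting a $d_A$-exact form we get $h=v\,dt+O(\rho)$. Define $h'$ on $X$ to be $v\,dt+\beta_\eps(h-v\,dt)$ on the side of $X'$ and $\chi v\,dt$ on the side of $S^4$. Then $\|h'\|\leq C$. On the side of $X'$, the form $d_{A'}^+h'$ is $g_\eps$-bounded and supported in $\{s\leq2\eps\}$. So Stokes' theorem for $\langle\phi\wedge h'\rangle$ gives
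\[
\int_{s\leq0}\chi'(s)\langle\mu,v\rangle\,dt\,ds=O(\eps^{3/2})+O(\|d_{A'}\phi\|)=o(\eps^{1/2}).
\]
Thus a fixed weighted mean of $\mu$ on the annulus $S^1\times[-\delta,0]$ is $o(\eps^{1/2})$. By (\ref{eqdir}) and the Poincar\'e and trace inequalities there, $\int|\mu(t,0)|^2dt=o(\eps)$. Since $f_\eps\geq|s|$, Hardy's inequality for $\chi\mu-\mu(t,0)$ bounds the integral in (\ref{eqflux}) by
\[
8\int|\partial_s(\chi\mu)|^2dt\,ds+C\eps^{-1}\int|\mu(t,0)|^2dt\to0 .
\]

\emph{Step 3.} Let $\psi_0$ be the average of $\psi$ under the rotations of $S^2$. It is the sum of $\frac1{4\pi}\chi\mu\,\mathrm{vol}_{S^2}$ and a multiple of $dt\wedge ds$. By (\ref{eqflux}),
\[
\int\langle\psi_0\wedge\psi\rangle=\int\langle\psi_0\wedge\psi_0\rangle\to0 .
\]
Averaging Cartan's homotopy formula over $SO(3)$ gives $\psi-\psi_0=dK\psi+Kd\psi$. The operator $K$ is uniformly bounded in $L^2$, because the rotation fields have bounded $\hat g$-length. Hence $\int\langle(\psi-\psi_0)\wedge\psi\rangle=O(\|d\psi\|)\to0$, which contradicts (\ref{eqpsi}).
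\end{proof}

\subsection{The compact components}

\begin{prop}\label{propcomp}
For small $\eps$ the manifold of good instantons on $(X,g_\eps)$ has at least $N$ compact components.
\end{prop}
\begin{proof}
Given $z\in\Omega^+(\Vv)$, solve $d_{A'}^+d_{A'}^*u=z$ and put $\mathcal Rz=d_{A'}^*u$. Proposition \ref{proplinear} gives $\|\mathcal Rz\|\leq C\eps^{-1/2}\|z\|$ and, by elliptic estimates, $\|u\|_{L^2_5}\leq C\eps^{-1}\|z\|_{L^2_3}$. Since $d_{A'}^*\mathcal Rz$ is a contraction of $F_{A'}^+$ with $u$, (\ref{eqerror}) and the elliptic estimate for $d_{A'}^*\oplus d_{A'}^+$ give
\[
\|\mathcal Rz\|_{L^2_4}\leq C\eps^{-1/2}\|z\|_{L^2_3}.
\]
Multiplication is uniformly bounded on $L^2_3$. So $z\mapsto-F_{A'}^+-(\mathcal Rz\wedge\mathcal Rz)^+$ preserves a ball of radius $O(\eps^{3/2})$, with Lipschitz constant $O(\eps^{1/2})$. Its fixed point gives an instanton $\Phi(A)=A'+a$ of charge $k$, continuous in $A$, with $\|a\|_{L^2_4}=O(\eps)$.

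For both choices of $\Vv$ we have $d^+_{A'+a}\mathcal R=1+O(\eps^{1/2})$, so $H^2(\Vv)=0$. As $\eps\to0$, the holonomy of $\Phi(A)$ along any fixed loop in $X'\setminus\gamma$ tends to that of $A$, uniformly on $\Sigma$. So $\Phi(A)$ is irreducible, hence good, and $w\circ\Phi\to w$.

Let $\mathcal T$ be a tubular neighborhood of $w(\Sigma)$, and let $\mathcal U$ be the open set of good instantons on $X$ which $w$ maps to $\mathcal T$. For small $\eps$ the composition $\Sigma\to\mathcal U\to\mathcal T\to\Sigma$ is homotopic to the identity. Now $\dim\mathcal U=\dim\Sigma$, and a connected non-compact manifold has no homology in the top degree. So the $N$ spheres map to $N$ different compact components of $\mathcal U$.
\end{proof}

\begin{lema}\label{lempsc}
If $X'$ has positive scalar curvature, then for small $\eps$ the metric $g_\eps$ is conformal to one of positive scalar curvature.
\end{lema}
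\begin{proof}
Here integrals refer to $g_\eps$. We must show that $\int6|d\varphi|^2+\scal\varphi^2>0$ for $\varphi\neq0$. The scalar curvature is at least $-4f_\eps''/f_\eps$ for $|s|\leq\eps$, is $O(\eps^{-1})$ for $\eps\leq|s|\leq2\eps$, and is at least some $c\in(0,1)$ on the remaining part $Y$. Let $Q=\int_X|d\varphi|^2+\int_Y\varphi^2$.

Compactly supported functions $\sigma$ of $s$ satisfy
\[
\int\sigma^2ds\leq4\int f_\eps^2\sigma'^2ds,\qquad
\int\bigl(f_\eps^2\sigma'^2-f_\eps f_\eps''\sigma^2\bigr)ds=\int\bigl((f_\eps\sigma)'\bigr)^2ds\geq0 .
\]
The first inequality, applied to $\chi\varphi$, gives $\int\varphi^2f_\eps^{-2}\leq CQ$. So the region $\eps\leq|s|\leq2\eps$ contributes at least $-C\eps Q$ to $\int\scal\varphi^2$. Given a small $\eta>0$, choose a cutoff $\zeta(s)$, equal to $1$ near $0$ and supported in $|s|\leq\eta$, with $|\zeta'|\leq\eta/|s|$. The second inequality, applied to $\zeta\varphi$, gives for small $\eps$
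\[
4\int\frac{f_\eps''}{f_\eps}\varphi^2\leq5\int|d\varphi|^2+C\eta^2Q .
\]
The quadratic form is therefore at least $(c-C\eta^2-C\eps)Q>0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theoC}]
The compact components in proposition \ref{propcomp} are cut out transversally. So they persist for all metrics near any given metric conformal to $g_\eps$.

A good instanton on $X$ has $H^1(E)=0$. Hence, for every $n$, $E\oplus\Cc^n$ is unobstructed and $H^1(\End(E\oplus\Cc^n))=H^1(\End E)$. By the Kuranishi model, every instanton near $E\oplus\Cc^n$ is $E'\oplus\Cc^n$ with $E'$ near $E$. So each compact component stays open and closed in the unframed moduli spaces of all higher ranks. The preimages are $N$ disjoint, non-empty, open and closed subsets of $\Mm_k^\infty(X,g)$.

If $X$ admits positive scalar curvature then so does $X'$, by \cite{GrLa80}, and lemma \ref{lempsc} gives the last statement.
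\end{proof}

\end{document}
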